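\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\g}{\mathrm{g}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Rigidity of compact pseudo-Riemannian solvmanifolds]
{An elementary proof of the rigidity of compact homogeneous
pseudo-Riemannian solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baues and Globke proved that a connected solvable Lie group $G$ of
isometries which is transitive on a compact pseudo-Riemannian manifold
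has discrete stabilizers, that the metric lifts to a bi-invariant metric
on $G$, and that $G$ is the identity component of the isometry group.
We deduce all three statements directly from the Killing equation,
Lie's theorem, and the fact that a bounded polynomial is constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The isometry group of a compact Riemannian manifold is compact, so its
connected solvable subgroups are abelian. Indefinite metrics allow many
more groups. In Lorentzian signature these were determined by Adams and
Stuck \cite{AS} and by Zeghib, who also classified the compact
homogeneous examples \cite{zeghib}. In arbitrary signature, Baues and
Globke \cite{BG} showed that every compact example with a transitive
solvable group comes from a bi-invariant metric and a lattice.
The purpose of this note is to give a short elementary proof of their
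result.

\subsection{The main results}

Throughout, $(M,\g)$ is a compact pseudo-Riemannian manifold of any
signature, and $G$ is a connected solvable Lie group acting effectively,
transitively and isometrically on $M$. We fix $x\in M$ and write
$o_x:G\to M$, $h\mapsto h\cdot x$, for the orbit map.
The first two theorems are \cite[Theorems A and B]{BG}.

\begin{mthm}\label{mthm_lattice}
The stabilizer in $G$ of every point of $M$ is discrete.
\end{mthm}

\begin{mthm}\label{mthm_invariant}
The tensor $\g_G=o_x^*\g$ is a bi-invariant pseudo-Riemannian metric
on $G$.
\end{mthm}

The third is obtained in \cite{BG} by way of Corollary D of that paper.

\begin{mthm}\label{mthm_iso}
Every Killing field of $M$ is induced by a one-parameter subgroup of $G$.
Consequently, $\Iso(M)_\circ=G$.
\end{mthm}

We will show that the scalar products $\langle X,Y\rangle=\g(X,Y)$ of the
Killing fields induced by $G$ are constant functions on $M$. The key is
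the identity
\begin{equation}\label{eq_key}
X^2\langle X,Y\rangle=-\tfrac12\,[X,Y]\langle X,X\rangle,
\end{equation}
valid for any two Killing fields. Its right-hand side vanishes in our
situation, because $M$ is compact and $[X,Y]$ is $\ad$-nilpotent.
So $\langle X,Y\rangle$ is a bounded affine function on each flow line of
$X$, and its slope is zero. But this slope is
$-\frac12Y\langle X,X\rangle$. Thus $X$ has constant length, and Theorems
\ref{mthm_lattice} and \ref{mthm_invariant} follow at once.
The complete proof is in Sections \ref{sec_review} and \ref{sec_proofs}.
One more second derivative gives Theorem \ref{mthm_iso} in
Section \ref{sec_iso}.

\subsection{Earlier proofs and further results}

A symmetric bilinear form on a Lie algebra is \emph{invariant} if every
$\ad(X)$ is skew for it. Following \cite{BG}, it is \emph{nil-invariant}
if the nilpotent Jordan part of every $\ad(X)$ is skew.
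The original proof of Theorems \ref{mthm_lattice} and
\ref{mthm_invariant} has two stages. The first is a Zariski density
theorem for uniform subgroups, which rests on results of Mostow,
Chevalley and Furstenberg. It shows that the form induced by $\g_x$ on
the Lie algebra of $G$ is nil-invariant. The second is the following
result \cite[Theorem 1.2]{BG}, proved there by a study of the kernel of
the form and successive reductions by isotropic central ideals.

\begin{thm}\label{thm_nilinvariant}
On a finite-dimensional real solvable Lie algebra, every nil-invariant
symmetric bilinear form is invariant.
\end{thm}

The simplest earlier proof known to us is that of Baues, Globke and
Zeghib \cite{BGZ}, and it has the same two stages. They obtain
nil-invariance from Furstenberg's lemma and the algebraicity of
stabilizers of measures \cite[Theorem 2.1]{BGZ}, and in an appendix they
give a concise proof of Theorem \ref{thm_nilinvariant} by means of a
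Cartan subalgebra and its Fitting decomposition.
As for Theorem \ref{mthm_iso}, it is derived in \cite{BG} from an
analysis of Levi subgroups acting on aspherical manifolds, with Gromov's
centralizer theorem indicated as an alternative.

The argument given here does not pass through nil-invariance. It uses no
algebraic groups, no invariant measures, no decomposition of the Lie
algebra and no induction on the dimension.
Two of its ingredients are well known. One is invariance under
$\ad$-nilpotent elements (Lemma \ref{lem_derived}), which is already
prominent in the Lorentzian theory, see \cite[\S 4]{AS}; for its
derivation from boundedness, compare \cite[Section 3.2]{BGZ2}.
The other is the criterion $\langle[Y,X],X\rangle=0$ for a Killing field
$X$ to have constant length, see for example Nikonorov
\cite[Lemma 5]{nikonorov}. What we add is that a second derivative, as in
\eqref{eq_key}, carries the invariance from the commutator subalgebra to
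the whole Lie algebra.

Theorem \ref{thm_nilinvariant} is therefore not needed for the main
results. Since it is of independent use, we include a proof of a few
lines in Section \ref{sec_nilinvariant}. We do not reprove the density
theorem of \cite{BG}, nor its results on general aspherical homogeneous
spaces.

\subsection*{Notations and conventions}

Vector fields act on smooth functions as derivations, and $X^kf$ is the
$k$-fold derivative of $f$ along $X$. For vector fields $U,V$, the symbol
$\langle U,V\rangle$ always denotes the \emph{function}
$p\mapsto\g_p(U_p,V_p)$. The identity component of the isometry group is
written $\Iso(M)_\circ$.

An element $\xi$ of the Lie algebra of $G$ induces the Killing field
\[
X_\xi(p)=\frac{d}{dt}\Big|_{t=0}\exp(t\xi)\cdot p .
\]
The map $\xi\mapsto X_\xi$ is an anti-homomorphism of Lie algebras, and
it is injective because the action is effective. We denote its image by
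$\frg$. Thus $\frg$ is a finite-dimensional solvable Lie algebra of
Killing fields. By transitivity, $M$ is connected and the values of the
fields in $\frg$ fill every tangent space of $M$.

\section{Review of Killing fields}
\label{sec_review}

A vector field $X$ is a Killing field if the Lie derivative of $\g$ along
$X$ vanishes, that is, if
\begin{equation}\label{eq_killing}
X\langle U,V\rangle=\langle[X,U],V\rangle+\langle U,[X,V]\rangle
\end{equation}
for all vector fields $U,V$. If $X$ and $Y$ are both Killing fields, then
\begin{equation}\label{eq_swap}
X\langle X,Y\rangle=\langle X,[X,Y]\rangle
=-\tfrac12\,Y\langle X,X\rangle .
\end{equation}
Here the first equality is \eqref{eq_killing} for $X$, and the second is
\eqref{eq_killing} for $Y$.

Compactness enters only through the following observation.

\begin{lem}\label{lem_poly}
Let $X$ be a vector field and $f$ a smooth function on $M$.
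If $X^kf=0$ for some $k\geq1$, then $Xf=0$.
\end{lem}

\begin{proof}
As $M$ is compact, $f$ is bounded and every maximal integral curve $c$ of
$X$ is defined on $\RR$. The $k$-th derivative of $f\circ c$ is
$(X^kf)\circ c=0$. So $f\circ c$ is a bounded polynomial, hence constant.
\end{proof}

Solvability enters only through Lie's theorem, in the following standard
form: \emph{in any finite-dimensional real representation of a solvable
Lie algebra $\frg$, the elements of $[\frg,\frg]$ act by nilpotent
operators.} Indeed, the complexified representation is triangular in a
suitable basis \cite[Chapter II]{jacobson}, and commutators of triangular
matrices are strictly triangular.

\begin{lem}\label{lem_derived}
Let $\frv$ be a finite-dimensional space of vector fields on $M$ with
$[\frg,\frv]\subseteq\frv$. Then $Z\langle U,V\rangle=0$ for all
$Z\in[\frg,\frg]$ and $U,V\in\frv$.
\end{lem}

\begin{proof}
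By Lie's theorem, $\ad(Z)^n$ vanishes on $\frv$ for some $n\geq 1$.
Iterating \eqref{eq_killing} gives
\[
Z^{2n}\langle U,V\rangle
=\sum_{j=0}^{2n}\binom{2n}{j}
\langle\ad(Z)^jU,\ad(Z)^{2n-j}V\rangle=0 .
\]
Now apply Lemma \ref{lem_poly}.
\end{proof}

\section{Proofs of Theorems \ref{mthm_lattice} and \ref{mthm_invariant}}
\label{sec_proofs}

\begin{prop}\label{prop_constant}
For all $X,Y\in\frg$, the function $\langle X,Y\rangle$ is constant
on $M$.
\end{prop}

\begin{proof}
Apply \eqref{eq_swap} to the pair $X,Y$ and then to the pair $X,[X,Y]$.
This gives
\[
X^2\langle X,Y\rangle
=X\langle X,[X,Y]\rangle
=-\tfrac12\,[X,Y]\langle X,X\rangle ,
\]
which is zero by Lemma \ref{lem_derived} with $\frv=\frg$.
Lemma \ref{lem_poly} yields $X\langle X,Y\rangle=0$, and by
\eqref{eq_swap} this means $Y\langle X,X\rangle=0$. The fields $Y\in\frg$
fill every tangent space of the connected manifold $M$, so
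$\langle X,X\rangle$ is constant for every $X\in\frg$. The claim follows
by polarization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm_lattice}]
Let $\xi$ lie in the Lie algebra of the stabilizer of $p\in M$, so that
$X_\xi(p)=0$. For each $Y\in\frg$, the constant function
$\langle X_\xi,Y\rangle$ vanishes at $p$, hence everywhere. So at each
point $X_\xi$ is orthogonal to the whole tangent space. Since $\g$ is
non-degenerate, $X_\xi=0$, and thus $\xi=0$. The stabilizer is a closed
subgroup with trivial Lie algebra, so it is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm_invariant}]
By Theorem \ref{mthm_lattice}, $o_x$ is a local diffeomorphism, so $\g_G$
is non-degenerate. It is left-invariant because $G$ acts by isometries.
The differential of $o_x$ takes the right-invariant vector field
$R_\xi(h)=\frac{d}{dt}\big|_{t=0}\exp(t\xi)h$ to $X_\xi$. Therefore
\[
\g_G(R_\xi,R_\eta)=\langle X_\xi,X_\eta\rangle\circ o_x ,
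\]
and this is constant by Proposition \ref{prop_constant}. So $\g_G$ has
constant coefficients in a right-invariant frame, which means that it is
right-invariant.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop_constant} needs compactness only to
know that the fields in $\frg$ are complete and that their scalar
products are bounded. It therefore also gives \cite[Corollary 1.3]{BG}
for connected solvable $G$: a left-invariant metric on $G$ which is
right-invariant under a closed subgroup $H$ with $G/H$ compact is
bi-invariant. Indeed, let $G$ act on itself by left translations.
Then $\frg$ consists of the right-invariant fields. Their scalar products
descend to $G/H$, so they are bounded, and hence constant.
\end{remark}

\section{The identity component of the isometry group}
\label{sec_iso}

We use two textbook facts \cite[Chapter 9]{oneill}. The Killing fields of
a connected pseudo-Riemannian manifold form a finite-dimensional Lie
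algebra. Its isometry group is a Lie group, whose one-parameter subgroups
are the flows of the complete Killing fields.

\begin{proof}[Proof of Theorem \ref{mthm_iso}]
Let $K$ be any Killing field on $M$, and let $X,Y\in\frg$.
By \eqref{eq_swap} and Proposition \ref{prop_constant},
\begin{equation}\label{eq_K}
X\langle X,K\rangle=-\tfrac12\,K\langle X,X\rangle=0 .
\end{equation}
Polarizing in $X$, we get $X\langle Y,K\rangle=-Y\langle X,K\rangle$.
Hence
\[
X^2\langle Y,K\rangle
=-XY\langle X,K\rangle
=-YX\langle X,K\rangle-[X,Y]\langle X,K\rangle .
\]
The first term on the right vanishes by \eqref{eq_K}. The second vanishes
by Lemma \ref{lem_derived}, applied to the space $\frv$ of all Killing
fields. Lemma \ref{lem_poly} now gives $X\langle Y,K\rangle=0$ for all
$X\in\frg$, so $\langle Y,K\rangle$ is constant.

Choose $K'\in\frg$ with $K'_x=K_x$. For every $Y\in\frg$, the function
$\langle Y,K-K'\rangle$ is constant and vanishes at $x$. By
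non-degeneracy, $K=K'\in\frg$. Thus the connected Lie groups $G$ and
$\Iso(M)_\circ$ have the same one-parameter subgroups, and so they
coincide.
\end{proof}

\section{Nil-invariant scalar products}
\label{sec_nilinvariant}

This section is independent of the preceding ones, apart from the use of
Lie's theorem. As in \cite{BG} and \cite{BGZ}, we separate the part of the
Lie algebra on which an adjoint operator is invertible. The saving comes
from testing invariance, as in Proposition \ref{prop_constant}, only on
expressions with a repeated argument.

\begin{proof}[Proof of Theorem \ref{thm_nilinvariant}]
Let $\beta$ be a nil-invariant symmetric bilinear form on an arbitrary
finite-dimensional real solvable Lie algebra $\frg$. Fix $X\in\frg$, and
let $D=D_{\rm ss}+D_{\rm n}$ be the Jordan decomposition of $D=\ad(X)$.

For $Z\in[\frg,\frg]$, the operator $\ad(Z)$ is nilpotent by Lie's
theorem, and therefore skew. Hence $\beta(DZ,X)=-\beta([Z,X],X)=0$.
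Since $D$ restricts to an automorphism of $\im D_{\rm ss}$, we have
$\im D_{\rm ss}\subseteq D^2\frg\subseteq D[\frg,\frg]$. So
$\beta(D_{\rm ss}Y,X)=0$ for all $Y\in\frg$.

On the other hand, $DX=0$ implies $D_{\rm n}X=0$, and $D_{\rm n}$ is
skew. So $\beta(D_{\rm n}Y,X)=-\beta(Y,D_{\rm n}X)=0$.
Adding the two relations gives $\beta([Y,X],X)=0$ for all $X,Y\in\frg$.
By polarization in $X$, every $\ad(Y)$ is skew.
\end{proof}

\end{document}
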